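\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Extendible ideals, minimal kernels and copies of $\ell_\infty$]{Extendible ideals on Asplund spaces: minimal kernels and copies of $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

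\subjclass[2020]{46G25, 46B22, 46M05, 47H60}
\keywords{Multilinear operators, polynomial ideals, minimal kernel, Asplund spaces, Radon-Nikod\'ym property}

\begin{abstract}
Let $\U$ be an extendible ideal of $n$-linear operators, let $E_1,\dots,E_n$ be Asplund spaces and let $F$ be any Banach space. We prove that either the finite type operators are dense in $\U(E_1,\dots,E_n;F)$ or this space contains $\ell_\infty$. If the spaces $E_i'$ and $F$ are separable and $F$ has the metric approximation property, it follows that $\U=\U^{min}$ isometrically on these spaces exactly when there is no such copy of $\ell_\infty$. We also prove that, for every $F$, the equality $\U=\U^{min}$ passes from $c_0$ to all Asplund spaces with no loss in the constant. This removes the Arens stability hypothesis from a theorem of Galicer and Villafa\~ne. For the ideal of all extendible operators, the equality holds on all Asplund spaces if and only if $F$ does not contain $\ell_\infty$. The corresponding results for homogeneous polynomials are proved as well.
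\end{abstract}

\maketitle

\section*{Introduction}

When does an ideal $\U$ of multilinear operators agree with its minimal kernel $\U^{min}$? If $\alpha$ is the tensor norm associated to $\U$, isometric agreement means that the canonical mapping
\[
\varrho:(E_1'\widetilde\otimes\cdots\widetilde\otimes E_n'\widetilde\otimes F,\alpha)\longrightarrow \U(E_1,\dots,E_n;F)
\]
is a metric surjection. Separability, bases and other properties of the space of operators can then be read off from the tensor product.

For maximal ideals of linear operators, Lewis \cite{Lew} (see also \cite[Section 33]{DF}) reduced this question on Asplund spaces to a question on $c_0$. Carando and Galicer \cite{CG} did the same for scalar-valued multilinear forms and polynomials. Both results are contained in the theorem of Galicer and Villafa\~ne \cite[Theorem 2.4]{GV}, which is the most general one we know. It says that $\varrho$ is a metric surjection for Asplund spaces $E_1,\dots,E_n$ if $\U$ satisfies three conditions:
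\begin{itemize}
\item $\U$ is extendible;
\item $\U$ is \emph{$F$-Arens stable}: the Arens extensions of its $F$-valued members are $F$-valued and belong to $\U$, with the same norm;
\item $\U$ has the \emph{$F$-Radon-Nikod\'ym property} ($F$-RNp): $\varrho$ is a metric surjection for $E_i=c_0(J_i)$, whatever the index sets $J_i$.
\end{itemize}

Our main result, Theorem \ref{main}, keeps only the first condition. It says that if the finite type operators are not dense in $\U(E_1,\dots,E_n;F)$, then this space contains $\ell_\infty$, and density also fails in $\U(c_0,\dots,c_0;F)$. It gives, in addition, the norm estimates needed to reach $\U^{min}$. Two necessary and sufficient conditions follow.

The first concerns all Asplund spaces at once. By Corollary \ref{lewis}, $\varrho$ is a metric surjection on all of them if and only if it is one on the separable space $c_0$. Arens stability is therefore superfluous, although it does not follow from the other two conditions (Example \ref{exArens}).

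The second concerns a given tuple of spaces and makes no reference to $c_0$. By Corollary \ref{equiv}, if $E_1',\dots,E_n',F$ are separable and $F$ has the metric approximation property, then $\varrho$ is a metric surjection if and only if $\U(E_1,\dots,E_n;F)$ does not contain $\ell_\infty$. Criteria of this form go back to the work of Kalton \cite{Kal} and John \cite{John} on compact operators; see \cite{Per} for polynomials. Those results rely on an unconditional expansion, either of one of the spaces or of a space through which the operators factor. No such assumption is made here.

As an application we settle the problem, on Asplund spaces, for the ideal $\E$ of extendible operators. The equality $\E=\E^{min}$ was obtained in \cite[Corollaries 3.2 and 3.3]{GV} in two cases: when $F$ is a dual space without copies of $c_0$, and when the $E_i$ have shrinking bases and $F''$ has the bounded approximation property and no copy of $c_0$. Theorem \ref{ext} shows that the exact condition is that $F$ does not contain $\ell_\infty$. In particular every separable range space is allowed.

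The proofs in \cite{CG,GV} apply the Lewis-Stegall factorization in a bidual, which is why Arens extensions appear there. We work instead with a net of finite rank operators that approximates the embedding of $E$ into $C(B_{E'})$. The tools are classical. We use the concentration of Radon measures on norm compact subsets of the dual of an Asplund space (see \cite{Ste}), and Grothendieck's weak compactness criterion, in the way it enters the theory of strongly bounded operators \cite{BL}. For polynomials we also use the averaging argument of Davie and Gamelin \cite{DG}.

Examples show that none of the remaining hypotheses can be dropped. We do leave one question open. For integral polynomials, the theorem of Alencar on Asplund spaces (cf.\ \cite{Al}) was extended in \cite{BR,CD} to all spaces whose injective symmetric tensor product does not contain $\ell_1$. We obtain the analogue for maximal extendible ideals only among Asplund spaces (Theorem \ref{RN}), and we do not know whether it holds beyond them.

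Section \ref{prelim} fixes the notation and lists the results we quote. Section \ref{multi} contains the main theorem and its general consequences. Section \ref{appl} treats the ideal $\E$ and the examples, and Section \ref{poly} treats polynomials.

\section{Preliminaries}\label{prelim}

Spaces are Banach spaces over $\K=\mathbb R$ or $\mathbb C$. We write $\bE=(E_1,\dots,E_n)$, and $^nX$ for the tuple $(X,\dots,X)$. The symbol $\overset1=$ denotes isometric equality. The unit ball of $E'$ with the weak$^*$ topology is denoted by $K_E$, and
\[
I_E:E\to C(K_E)\subset\ell_\infty(K_E)
\]
is the canonical isometry. The natural inclusion and projection are $j_m:\ell_\infty^m\to c_0$ and $q_m:c_0\to\ell_\infty^m$. A space is \emph{Asplund} if each of its separable subspaces has separable dual, or equivalently if its dual has the Radon-Nikod\'ym property.

An \emph{ideal of $n$-linear operators} $\U$ assigns to $\bE$ and $F$ a Banach space $\U(\bE;F)$ of continuous $n$-linear maps. It is required that
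\[
\|S\circ T\circ(R_1,\dots,R_n)\|_\U\le\|S\|\,\|T\|_\U\,\|R_1\|\cdots\|R_n\|
\]
for all linear operators $S,R_i$, and that the product $\K^n\to\K$ has norm one. It follows that $\|T\|\le\|T\|_\U$, and that $x_1'(\cdot)\cdots x_n'(\cdot)y$ has $\U$-norm $\|x_1'\|\cdots\|x_n'\|\|y\|$. Finite sums of such maps are the operators of \emph{finite type}. We denote by $\U_0(\bE;F)$ their closure in $\U(\bE;F)$.

We will often use the following observation. Let $R_i^k,R_i:Z_i\to X_i$ be operators such that $\|x'\circ R_i^k-x'\circ R_i\|\to0$ as $k\to\infty$, for all $i$ and all $x'\in X_i'$. Then
\begin{equation}\label{cont}
\|S\circ(R_1^k,\dots,R_n^k)-S\circ(R_1,\dots,R_n)\|_\U\to0\quad\text{for all }S\in\U_0(\bX;F).
\end{equation}
This is clear for $S$ of finite type. The general case follows because the $R_i^k$ are uniformly bounded.

The ideal $\U$ is \emph{extendible} if, given $T\in\U(\bE;F)$, superspaces $G_i\supset E_i$ and $\eps>0$, there is an extension of $T$ in $\U(G_1,\dots,G_n;F)$ of norm at most $\|T\|_\U+\eps$. The definition in \cite{GV} asks for $\eps=0$, so ours is less restrictive.

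The \emph{minimal kernel} $\U^{min}$ consists of the maps $S\circ T\circ(R_1,\dots,R_n)$ with $T\in\U$ and $S,R_i$ approximable. Its norm is the infimum of $\|S\|\|T\|_\U\|R_1\|\cdots\|R_n\|$ over such factorizations. It is an ideal, it is contained in $\U_0$, and $\|\cdot\|_\U\le\|\cdot\|_{\U^{min}}$. We write $\U\sim\alpha$ if $\alpha$ is the finitely generated tensor norm of order $n+1$ that agrees with $\U$ on finite dimensional spaces. By Floret's representation theorem (\cite{Flo}, \cite[Theorem 1.1]{GV}), $\varrho$ is a metric surjection onto $\U^{min}(\bE;F)$, and it is injective if $E_1',\dots,E_n',F$ have the bounded approximation property. Hence $\varrho$ is a metric surjection onto $\U(\bE;F)$ if and only if $\U(\bE;F)\overset1=\U^{min}(\bE;F)$.

To pass from $\U_0$ to $\U^{min}$ we need an accessibility constant. Let $\lambda(\U,F)\in[1,\infty]$ be the least $\lambda\ge1$ such that
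\[
\|S\|_{\U^{min}}\le\lambda\|S\|_\U\qquad\text{for all }m\text{ and all }S\in\U(^n\ell_\infty^m;F).
\]

\begin{lemma}\label{lambda}
We have $\lambda(\U,F)\le C$ in each of the following cases:
\begin{enumerate}
\item $F$ has the $C$-bounded approximation property;
\item $\U(^nc_0;F)=\U^{min}(^nc_0;F)$ and $\|\cdot\|_{\U^{min}}\le C\|\cdot\|_\U$ on this space.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\in\U(^n\ell_\infty^m;F)$. In case (1) there is a finite rank operator $U:F\to F$ with $\|U\|\le C+\eps$ that fixes the finite dimensional span of the range of $S$. Then $S=U\circ S$. In case (2), write $S=\big(S\circ(q_m,\dots,q_m)\big)\circ(j_m,\dots,j_m)$.
\end{proof}

We quote four classical theorems. Below, $K$ is a compact Hausdorff space.
\begin{itemize}
\item[(NP)] (Namioka and Phelps \cite{NP}; see also \cite{Ste}.) If $E$ is Asplund, every nonempty bounded subset of $E'$ has nonempty relatively weak$^*$ open subsets of arbitrarily small norm diameter.
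\item[(R)] (Rosenthal \cite{Ros}.) If an operator $\Theta:\ell_\infty\to Y$ satisfies $\inf_k\|\Theta e_k\|>0$, then it is an isomorphism on $\ell_\infty(M)$ for some infinite $M\subset\N$. If $Y$ does not contain $\ell_\infty$, every operator $\ell_\infty\to Y$ is weakly compact.
\item[(G)] (Grothendieck; Bartle, Dunford and Schwartz; see \cite[Section 5.3]{AK}.) Let $\mathcal M$ be a bounded set of positive Radon measures on $K$. Suppose that $\sup_{\nu\in\mathcal M}\nu(U_k)\to0$ for every sequence of disjoint open sets $U_k$. Then there is a positive Radon measure $\mu$ such that $\sup_{\nu\in\mathcal M}\nu(H)\to0$ as $\mu(H)\to0$.
\item[(S)] (Singer; see \cite[\S19]{Din}.) The dual of $C(K;X)$ is the space of regular $X'$-valued Borel measures with the variation norm. The variation $|\Lambda|$ of $\Lambda\in C(K;X)'$ satisfies $|\Lambda(f)|\le\int\|f(s)\|\,d|\Lambda|(s)$. For open $U$, the number $|\Lambda|(U)$ is the supremum of $|\Lambda(f)|$ over all $f$ with $\|f\|_\infty\le1$ and support in $U$.
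\end{itemize}

\section{Coincidence for ideals of multilinear operators}\label{multi}

We begin with the main theorem.

\begin{theorem}\label{main}
Let $\U$ be an extendible ideal, let $E_1,\dots,E_n$ be Asplund spaces and let $F$ be a Banach space. Suppose that at least one of the following conditions holds.
\begin{itemize}
\item[(A)] No isomorphic embedding $\ell_\infty\to\U(\bE;F)$ maps $c_0$ into $\U_0(\bE;F)$.
\item[(B)] $\U(^nc_0;F)=\U_0(^nc_0;F)$.
\end{itemize}
Then, for every $\eps>0$, each $T\in\U(\bE;F)$ can be written as
\begin{equation}\label{series}
T=\sum_{k=1}^\infty S_k\circ(a_1^k,\dots,a_n^k),\qquad\sum_{k=1}^\infty\|S_k\|_\U\le\|T\|_\U+\eps,
\end{equation}
where $S_k\in\U(^n\ell_\infty^{m_k};F)$ and the $a_i^k:E_i\to\ell_\infty^{m_k}$ are contractions.

In particular, $\U(\bE;F)=\U_0(\bE;F)$. If $\lambda(\U,F)<\infty$, then $\U(\bE;F)=\U^{min}(\bE;F)$ and
\[
\|T\|_\U\le\|T\|_{\U^{min}}\le\lambda(\U,F)\,\|T\|_\U.
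\]
\end{theorem}

Note that (A) holds if $\U(\bE;F)$ does not contain $\ell_\infty$, and also if $\U_0(\bE;F)$ does not contain $c_0$.

The proof needs some preparation. Until Proposition \ref{key} is proved, $E$ is a fixed Asplund space and $K=K_E$. The first lemma is well known, and we include its short proof.

\begin{lemma}\label{radon}
For every positive Radon measure $\mu$ on $K$ and every $\eps>0$ there is a norm compact set $L\subset K$ with $\mu(K\setminus L)<\eps$.
\end{lemma}

\begin{proof}
Fix $\eta>0$. Let $\mathcal H_\eta$ be the family of finite unions of weak$^*$ compact subsets of $K$ of norm diameter at most $\eta$. Choose an increasing sequence $H_k\in\mathcal H_\eta$ with $\mu(H_k)\to c:=\sup_{H\in\mathcal H_\eta}\mu(H)$.

Suppose that $c<\mu(K)$. Then the restriction of $\mu$ to $N=K\setminus\bigcup_kH_k$ is a nonzero Radon measure. By (NP), its support has a nonempty relatively open subset $V$ of diameter at most $\eta$. We have $\mu(V\cap N)>0$, so $V\cap N$ contains a compact set $H$ with $\mu(H)>0$. Then $\mu(H\cup H_k)>c$ for large $k$, which is impossible. Thus $c=\mu(K)$.

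Now take $L_j\in\mathcal H_{1/j}$ with $\mu(K\setminus L_j)<2^{-j}\eps$. The set $L=\bigcap_{j\ge1}L_j$ is norm closed and totally bounded, and $\mu(K\setminus L)<\eps$.
\end{proof}

We call an operator $w:E\to C(K)$ \emph{elementary} if $w=ba$ for some contractions $a:E\to\ell_\infty^m$ and $b:\ell_\infty^m\to C(K)$. It is \emph{supported in $U$} if $b$ can be chosen so that all the functions in its range vanish outside $U$.

A norm continuous function $f:K\to E'$ defines an operator $u_f:E\to C(K)$ by $(u_fx)(s)=f(s)(x)$, and $\|u_f\|=\|f\|_\infty$. If
\begin{equation}\label{simple}
f=\sum_{j=1}^m\phi_js_j,\qquad s_j\in K,\quad 0\le\phi_j\in C(K),\quad\sum_{j=1}^m\phi_j\le1,
\end{equation}
then $u_f$ is elementary: take $ax=(s_j(x))_j$ and $b\xi=\sum_j\xi_j\phi_j$.

We now construct the approximating net. Its indices are the pairs $d=(L,\eta)$, where $L\subset K$ is nonempty and norm compact and $\eta>0$. They are directed by increasing $L$ and decreasing $\eta$. Given $d$, choose $s_1,\dots,s_m\in L$ such that the sets $\{s\in L:\|s-s_j\|<\eta\}$ cover $L$. The norm and weak$^*$ topologies agree on $L$, so these sets have the form $V_j\cap L$ with $V_j$ open in $K$. Let $\phi_0,\phi_1,\dots,\phi_m$ be a partition of unity subordinate to $K\setminus L,V_1,\dots,V_m$, and put
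\[
f_d=\sum_{j=1}^m\phi_js_j,\qquad v_d=u_{f_d}.
\]
Then $v_d$ is elementary, and $\|f_d(s)-s\|\le\eta$ for $s\in L$. For $x\in E$ and $\sigma\in C(K)'$ we get
\[
|\sigma(v_dx-I_Ex)|\le\|x\|\big(\eta\,|\sigma|(K)+2|\sigma|(K\setminus L)\big).
\]
By Lemma \ref{radon}, it follows that $v_d\to I_E$ in the weak operator topology.

Let us say that a bounded operator $A:\Lc(E;\ell_\infty(K))\to Y$ is \emph{admissible} if the functionals $\varphi\in Y'$ for which $\varphi\circ A$ is continuous in the weak operator topology separate the points of $Y$. The next proposition is the core of the argument.

\begin{proposition}\label{key}
If $A$ is admissible, then at least one of the following holds:
\begin{itemize}
\item[(a)] $A(v_d)\to A(I_E)$ in norm;
\item[(b)] there are disjoint open sets $U_k\subset K$ and elementary operators $w_k$ supported in $U_k$ such that $\inf_k\|A(w_k)\|>0$.
\end{itemize}
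\end{proposition}

\begin{proof}
Assume that (b) fails. For $\varphi\in B_{Y'}$, let $\nu_\varphi$ be the variation of the functional $f\mapsto\varphi(A(u_f))$ on $C(K;E')$. Then $\nu_\varphi(K)\le\|A\|$.

We claim that, if $U$ is open and $\nu_\varphi(U)>\delta$, there is an elementary $w$ supported in $U$ with $\|A(w)\|>\delta$. By (S), there is $g\in C(K;E')$ with support in $U$ such that $\|g\|_\infty\le1$ and $\|A(u_g)\|>\delta$. Cover the support of $g$ by finitely many nonempty open sets $V_j\subset U$ on which $g$ has oscillation less than $\eta$, and pick $t_j\in V_j$. Choose continuous $\phi_j\ge0$ supported in $V_j$, whose sum is at most $1$ and equals $1$ on the support of $g$. The function $f=\sum_j\phi_jg(t_j)$ has the form \eqref{simple}. Since $g=\sum_j\phi_jg$, we have $\|f-g\|_\infty\le\eta$. For small $\eta$, the operator $w=u_f$ proves the claim.

As (b) fails, the claim shows that $\sup_\varphi\nu_\varphi(U_k)\to0$ for every sequence of disjoint open sets. Let $\eta>0$. By (G) and Lemma \ref{radon}, there is a nonempty norm compact set $L$ with $\nu_\varphi(K\setminus L)\le\eta$ for all $\varphi\in B_{Y'}$. If $d,d'\ge(L,\eta)$, then $\|f_d(s)-f_{d'}(s)\|$ is at most $2\eta$ on $L$ and at most $2$ elsewhere. Therefore
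\[
\|A(v_d)-A(v_{d'})\|\le\sup_{\varphi\in B_{Y'}}\int\|f_d-f_{d'}\|\,d\nu_\varphi\le2\eta\|A\|+2\eta.
\]
So $(A(v_d))_d$ converges in norm. Its limit is $A(I_E)$, because $A$ is admissible and $v_d\to I_E$ in the weak operator topology.
\end{proof}

We turn to several variables. Let $E_1,\dots,E_n$ be Asplund, and write $K_i$, $I_i$ and $(v_d^i)_d$ for the objects attached to $E_i$. A bounded $n$-linear map
\[
B:\Lc(E_1;\ell_\infty(K_1))\times\dots\times\Lc(E_n;\ell_\infty(K_n))\to Y
\]
is called admissible if it is admissible in each variable. We say that $B$ has \emph{property $(*)$} if
\begin{equation}\tag{$*$}
\lim_dB(I_1,\dots,I_{r-1},v_d^r,w_{r+1},\dots,w_n)=B(I_1,\dots,I_r,w_{r+1},\dots,w_n)
\end{equation}
in norm, for all $1\le r\le n$ and all elementary $w_{r+1},\dots,w_n$. The next two lemmas derive this property from (A) and from (B).

\begin{lemma}\label{caseA}
Let $B$ be admissible, and let $Y_0$ be a closed subspace of $Y$ that contains $B(w_1,\dots,w_n)$ whenever all the $w_i$ are elementary. If no isomorphic embedding $\ell_\infty\to Y$ maps $c_0$ into $Y_0$, then $B$ has property $(*)$.
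\end{lemma}

\begin{proof}
We show by induction on $r$ that
\[
B(I_1,\dots,I_r,w_{r+1},\dots,w_n)\in Y_0\quad\text{for all elementary }w_{r+1},\dots,w_n,
\]
and we obtain $(*)$ along the way. The case $r=0$ is the hypothesis. Assume the case $r-1$, fix $w_{r+1},\dots,w_n$, and put
\[
A(u)=B(I_1,\dots,I_{r-1},u,w_{r+1},\dots,w_n).
\]
Then $A$ maps elementary operators into $Y_0$.

Suppose that Proposition \ref{key}(b) holds, with a sequence $(z_k)$ of elementary operators. Their supports are disjoint, so for $\xi\in\ell_\infty$ the pointwise sum $\sum_k\xi_kz_k$ is an operator $E_r\to\ell_\infty(K_r)$ of norm at most $\|\xi\|_\infty$. Thus $\Theta(\xi)=A(\sum_k\xi_kz_k)$ defines a bounded operator $\ell_\infty\to Y$. It satisfies $\Theta e_k=A(z_k)\in Y_0$ and $\inf_k\|\Theta e_k\|>0$. By (R), $\Theta$ is an isomorphism on some $\ell_\infty(M)$ with $M$ infinite, and it maps $c_0(M)$ into $Y_0$. This contradicts the hypothesis.

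Hence $A(v_d^r)\to A(I_r)$. This is $(*)$ for the index $r$, and it also gives $A(I_r)\in Y_0$.
\end{proof}

\begin{lemma}\label{caseB}
Let $\U$ be any ideal such that $\U(^nc_0;F)=\U_0(^nc_0;F)$, and let $\widetilde T\in\U(\ell_\infty(K_1),\dots,\ell_\infty(K_n);F)$. Then the map $(u_1,\dots,u_n)\mapsto\widetilde T\circ(u_1,\dots,u_n)$, with values in $\U(\bE;F)$, has property $(*)$.
\end{lemma}

\begin{proof}
For operators $u_i:X_i\to\ell_\infty(K_i)$ with arbitrary domains, write
\[
[u_1,\dots,u_n]=\widetilde T\circ(u_1,\dots,u_n)\in\U(\bX;F).
\]
This expression is admissible as a function of each operator defined on $E_i$, as the functionals $S\mapsto y'(S(x_1,\dots,x_n))$ show. We prove by induction on $r$ that
\begin{equation}\label{induction}
[I_1,\dots,I_r,u_{r+1},\dots,u_n]\in\U_0\quad\text{for all }u_i:c_0\to\ell_\infty(K_i),\ i>r.
\end{equation}
The case $r=0$ is the hypothesis. Assume the case $r-1$, fix $u_{r+1},\dots,u_n$, and for $u:E_r\to\ell_\infty(K_r)$ put
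\[
A(u)=[I_1,\dots,I_{r-1},u,u_{r+1},\dots,u_n].
\]
An elementary operator $w=ba=(bq_m)(j_ma)$ factors through $c_0$. So $A(w)\in\U_0$ by the induction hypothesis.

Suppose that Proposition \ref{key}(b) holds, with operators $z_k=b_ka_k$ that factor through $\ell_\infty^{m_k}$. Identify $c_0$ with the $c_0$-sum of the spaces $\ell_\infty^{m_k}$, and let $\iota_k$ be the inclusion of the $k$-th summand. Since the supports are disjoint, there is a contraction $b:c_0\to C(K_r)$ with $b\iota_k=b_k$ for all $k$. By the induction hypothesis,
\[
S=[I_1,\dots,I_{r-1},b,u_{r+1},\dots,u_n]\in\U_0.
\]
Moreover $A(z_k)=S\circ(Id,\dots,\iota_ka_k,\dots,Id)$, with $\iota_ka_k$ in the $r$-th place. For $x'\in c_0'=\ell_1$ we have $\|x'\circ\iota_ka_k\|\le\|x'\circ\iota_k\|\to0$. Thus $A(z_k)\to0$ by \eqref{cont}, a contradiction. Therefore
\begin{equation}\label{limitB}
[I_1,\dots,I_{r-1},v_d^r,u_{r+1},\dots,u_n]\longrightarrow[I_1,\dots,I_r,u_{r+1},\dots,u_n]
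\end{equation}
in the norm of $\U$, and \eqref{induction} holds for $r$.

Finally, let $w_i=b_ia_i$, $i>r$, be elementary operators that factor through $\ell_\infty^{m_i}$. Apply \eqref{limitB} with $u_i=b_iq_{m_i}$ and compose with $j_{m_i}a_i$ in the $i$-th variable. This gives $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T\in\U(\bE;F)$ and $\eta>0$. By extendibility there is $\widetilde T\in\U(\ell_\infty(K_1),\dots,\ell_\infty(K_n);F)$ with $T=\widetilde T\circ(I_1,\dots,I_n)$ and $\|\widetilde T\|_\U\le\|T\|_\U+\eta$. The map
\[
B(u_1,\dots,u_n)=\widetilde T\circ(u_1,\dots,u_n)\in\U(\bE;F)
\]
is admissible, and it sends tuples of elementary operators to operators of finite type. So it has property $(*)$, by Lemma \ref{caseA} under (A) and by Lemma \ref{caseB} under (B).

Using $(*)$ for $r=n,n-1,\dots,1$, in this order, we find elementary operators $w_n,\dots,w_1$ with $\|T-B(w_1,\dots,w_n)\|_\U\le\eta$. Write $w_i=b_ia_i$. After adding zero coordinates, we may assume that they all factor through the same $\ell_\infty^m$. Then $S=\widetilde T\circ(b_1,\dots,b_n)$ satisfies
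\begin{equation}\label{step}
\|S\|_\U\le\|T\|_\U+\eta,\qquad\|T-S\circ(a_1,\dots,a_n)\|_\U\le\eta.
\end{equation}

Now set $T_1=T$ and $\eta_k=2^{-k-1}\eps$. Apply \eqref{step} to $T_k$ and $\eta_k$ to obtain $S_k$ and $a_i^k$, and put $T_{k+1}=T_k-S_k\circ(a_1^k,\dots,a_n^k)$. Then $\|T_{k+1}\|_\U\le\eta_k$ and $\sum_k\|S_k\|_\U\le\|T\|_\U+2\sum_k\eta_k$. This proves \eqref{series}.

Each term of the series is of finite type and has $\U^{min}$-norm at most $\lambda(\U,F)\|S_k\|_\U$. The remaining assertions follow, since $\U^{min}(\bE;F)$ is complete.
\end{proof}

The first consequence is a Lewis type theorem that needs no stability assumption.

\begin{corollary}\label{lewis}
Let $\U\sim\alpha$ be an extendible ideal, let $F$ be a Banach space and let $1\le C<\infty$. The following are equivalent:
\begin{enumerate}
\item $\U(^nc_0;F)=\U^{min}(^nc_0;F)$, with $\|\cdot\|_{\U^{min}}\le C\|\cdot\|_\U$;
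\item $\U(^nc_0;F)=\U_0(^nc_0;F)$ and $\lambda(\U,F)\le C$;
\item $\U(\bE;F)=\U^{min}(\bE;F)$, with $\|\cdot\|_{\U^{min}}\le C\|\cdot\|_\U$, for all Asplund spaces $E_1,\dots,E_n$.
\end{enumerate}
For $C=1$, they hold if and only if $\U$ has the $F$-RNp. In that case
\[
(E_1'\widetilde\otimes\cdots\widetilde\otimes E_n'\widetilde\otimes F,\alpha)\overset1\twoheadrightarrow\U(E_1,\dots,E_n;F)
\]
is a metric surjection for all Asplund spaces $E_1,\dots,E_n$.
\end{corollary}

\begin{proof}
Lemma \ref{lambda} and the inclusion $\U^{min}\subset\U_0$ give $(1)\Rightarrow(2)$, and Theorem \ref{main} gives $(2)\Rightarrow(3)$. Every $c_0(J)$ is Asplund. Hence (3) implies (1), and for $C=1$ the $F$-RNp lies between (3) and (1).
\end{proof}

In particular, for extendible ideals the $F$-RNp can always be tested on countable index sets, without the side conditions of \cite[Proposition 2.2]{GV}.

Next we show that in the usual situations condition (A) is necessary as well.

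\begin{corollary}\label{equiv}
Let $\U$ be an extendible ideal. Suppose that
\begin{itemize}
\item[(i)] $E_1',\dots,E_n'$ and $F$ are separable, or
\item[(ii)] $E_1,\dots,E_n$ have shrinking bases and $F$ does not contain $\ell_\infty$.
\end{itemize}
Then the following are equivalent:
\begin{enumerate}
\item $\U(\bE;F)=\U_0(\bE;F)$;
\item $\U(\bE;F)$ does not contain $\ell_\infty$;
\item $\U_0(\bE;F)$ is complemented in $\U(\bE;F)$.
\end{enumerate}
In case (i) they are equivalent to the separability of $\U(\bE;F)$. If $\lambda(\U,F)=1$, for instance if $F$ has the metric approximation property, they are equivalent to $\U(\bE;F)\overset1=\U^{min}(\bE;F)$.
\end{corollary}

\begin{proof}
In both cases the $E_i$ are Asplund. We first check that $\U_0(\bE;F)$ does not contain $\ell_\infty$. In case (i) it is separable. In case (ii), let $\Theta:\ell_\infty\to\U_0(\bE;F)$ be an operator. Put $\Theta_m(\xi)=\Theta(\xi)\circ(P_m^1,\dots,P_m^n)$, where the $P_m^i$ are the basis projections of $E_i$. Each $\Theta_m$ is a finite sum of operators that factor through $F$, so it is weakly compact by (R). Hence the vector measure $M\mapsto\Theta_m(\chi_M)$ on the subsets of $\N$ is strongly additive \cite[VI.1.1]{DU}. By \eqref{cont}, $\Theta_m(\xi)\to\Theta(\xi)$ for every $\xi$. The Vitali-Hahn-Saks-Nikod\'ym theorem \cite[I.4.8]{DU} says that a setwise limit of strongly additive measures on a $\sigma$-algebra is strongly additive. So $\Theta e_k\to0$, and $\Theta$ is not an embedding.

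It follows that (1) implies (2), and clearly (1) implies (3). Condition (2) implies (A). So does (3): if $\Pi$ is a projection onto $\U_0(\bE;F)$ and $\Theta$ is an embedding that violates (A), then $\Pi\Theta e_k=\Theta e_k$, and (R) gives a copy of $\ell_\infty$ in $\U_0(\bE;F)$. Finally, (A) implies (1) by Theorem \ref{main}, and it implies the isometric equality when $\lambda(\U,F)=1$. That equality implies (1) because $\U^{min}\subset\U_0$. In case (i), (1) implies separability, and separability implies (2).
\end{proof}

The theorems on bases and on the Radon-Nikod\'ym property in \cite[Theorems 2.10 and 2.12]{GV} now become characterizations.

\begin{corollary}\label{bases}
Let $\U$ be an extendible ideal and suppose that $E_1',\dots,E_n',F$ have Schauder bases. The corresponding monomials, in the square ordering, form a Schauder basis of $\U(\bE;F)$ if and only if this space does not contain $\ell_\infty$.
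\end{corollary}

\begin{proof}
A space with a basis does not contain $\ell_\infty$. Conversely, $\lambda(\U,F)<\infty$ by Lemma \ref{lambda}, so $\varrho$ is onto by Theorem \ref{main}. It is injective because the spaces have the bounded approximation property. Thus $\varrho$ is an isomorphism. By the theorem of Gelbaum and Gil de Lamadrid, the monomials in the square ordering form a basis of its domain (see the discussion before \cite[Theorem 2.10]{GV}).
\end{proof}

If $\U\sim\alpha$ is maximal, then $\U(\bE;F')$ is the dual of $(E_1\widetilde\otimes\cdots\widetilde\otimes E_n\widetilde\otimes F,\alpha')$, where $\alpha'$ is the dual tensor norm \cite[Theorem 4.5]{FH}.

\begin{theorem}\label{RN}
Let $\U\sim\alpha$ be a maximal extendible ideal, let $E_1,\dots,E_n,F$ be Asplund spaces and put $X=(E_1\widetilde\otimes\cdots\widetilde\otimes E_n\widetilde\otimes F,\alpha')$. The following are equivalent:
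\begin{enumerate}
\item $X$ is Asplund, that is, $\U(\bE;F')$ has the Radon-Nikod\'ym property;
\item $X$ contains no complemented copy of $\ell_1$;
\item $\U(\bE;F')=\U_0(\bE;F')$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is clear. If (2) holds, then $X'=\U(\bE;F')$ does not contain $c_0$, by the Bessaga-Pe{\l}czy\'nski theorem. So (A) holds and (3) follows.

Assume (3), and write $E_{n+1}=F$. Every separable subspace of $X$ lies in the closure $Z$ in $X$ of some $W_1\otimes\dots\otimes W_{n+1}$, with $W_i\subset E_i$ separable. Given $\varphi_i\in W_i'$, the Hahn-Banach theorem shows that $\varphi_1\otimes\dots\otimes\varphi_{n+1}$ defines a functional on $Z$ of norm at most $\prod_i\|\varphi_i\|$. The $W_i'$ are separable, so these functionals span a separable subspace of $Z'$. This subspace is dense, by (3) and because the restriction map $X'\to Z'$ is onto. Hence $Z'$ is separable, and $X$ is Asplund.
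\end{proof}

\section{Applications and examples}\label{appl}

The ideal $\E$ consists of the operators that have a continuous $n$-linear extension, with values in $F$, to every tuple of superspaces. The norm $\|T\|_\E$ is the infimum of the constants $c$ such that an extension of norm at most $c$ always exists. This ideal is extendible \cite[Proposition 3.1]{GV}. Since $\ell_\infty$ and $\ell_\infty^m$ are $1$-injective, $\|\cdot\|_\E$ agrees with the uniform norm on products of such spaces.

\begin{theorem}\label{ext}
For a Banach space $F$ the following are equivalent:
\begin{enumerate}
\item $F$ does not contain $\ell_\infty$;
\item $\E(\bE;F)\overset1=\E^{min}(\bE;F)$ for all Asplund spaces $E_1,\dots,E_n$;
\item $\E(\bE;F)=\E_0(\bE;F)$ for some nonzero spaces $E_1,\dots,E_n$, not all of them finite dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Every $S\in\E(^n\ell_\infty^m;F)$ takes its values in a finite dimensional subspace $N\subset F$. As a map into $N$ it has $\E$-norm $\|S\|$. Composing with the inclusion of $N$ shows that $\lambda(\E,F)=1$. By Corollary \ref{lewis}, it remains to prove that $\E(^nc_0;F)=\E_0(^nc_0;F)$. We use induction on $n$.

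Let $Y=F$ if $n=1$, and $Y=\E(^{n-1}c_0;F)$ otherwise. This space does not contain $\ell_\infty$, by (1) in the first case, and by the induction hypothesis and Corollary \ref{equiv} in the second. Take $T\in\E(^nc_0;F)$ and an extension $\widetilde T$ of $T$ to $\ell_\infty\times\dots\times\ell_\infty$. The formula $\Theta(\xi)=\widetilde T(\xi,\cdot,\dots,\cdot)$ defines a bounded operator $\ell_\infty\to Y$, which is weakly compact by (R). Its restriction to $c_0$ is then compact, by the Schur property of $\ell_1$.

Put $P_m=j_mq_m$. By compactness, $T$ is the uniform limit of the maps
\[
T\circ(P_m,Id,\dots,Id)=\sum_{k\le m}e_k'(\cdot)\,\Theta e_k.
\]
Each of them is a uniform limit of finite type operators, by the induction hypothesis. So the same is true of $T$. Now \eqref{cont}, applied to the ideal of all continuous $n$-linear maps, shows that $T_m=T\circ(P_m,\dots,P_m)\to T$ uniformly. For $l\le m$ the map $T_m-T_l$ factors through $(q_m,\dots,q_m)$, so $\|T_m-T_l\|_\E=\|T_m-T_l\|$. Hence $T_m\to T$ in $\E(^nc_0;F)$, and $T\in\E_0(^nc_0;F)$.

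$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$. Suppose that $\ell_\infty\subset F$ and that, say, $E_1$ is infinite dimensional. Embed a separable infinite dimensional subspace of $E_1$ into $\ell_\infty$, and extend the embedding to an operator $U:E_1\to\ell_\infty$. Then $U$ is not compact. For nonzero $x_i'\in E_i'$, the map
\[
(x_1,\dots,x_n)\mapsto x_2'(x_2)\cdots x_n'(x_n)\,Ux_1
\]
is extendible and not compact. So it does not belong to $\E_0(\bE;F)$.
\end{proof}

Combining this with Corollary \ref{bases}, we obtain monomial bases with no condition on $F''$ or on copies of $c_0$.

\begin{corollary}
If $E_1',\dots,E_n',F$ are separable, so is $\E(\bE;F)$. If they have Schauder bases, the monomials in the square ordering form a Schauder basis of $\E(\bE;F)$.
\end{corollary}

The rest of this section examines the hypotheses of Theorem \ref{main}. It is enough to give examples with $n=1$. We start with the Asplund property. The ideal $P\I$ of Pietsch integral operators is extendible and satisfies (B) for every $F$ \cite[Proposition 3.6]{GV}. The first assertion below is essentially classical.

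\begin{proposition}\label{sharp}
Suppose that $E$ is not Asplund, and let $F=C[0,1]'$. Then $P\I(E;F)\ne(P\I)_0(E;F)$. If $E$ contains no complemented copy of $\ell_1$, then $P\I(E;F)$ nevertheless satisfies (A).
\end{proposition}

\begin{proof}
Since $F$ is a dual space, $P\I(E;F)=(E\widetilde\otimes_\eps C[0,1])'=C([0,1];E)'$. By (S), this is the space of $E'$-valued Borel measures of bounded variation. The finite rank operators correspond to the measures $\sum_j\sigma_jx_j'$ with scalar $\sigma_j$.

Consider the contractive projection that takes the absolutely continuous part with respect to Lebesgue measure. It maps these measures, and hence their closure, into the closed subspace $L_1([0,1];E')$. As $E'$ fails the Radon-Nikod\'ym property, some absolutely continuous measure of bounded variation is not in $L_1([0,1];E')$ \cite[V.3.8]{DU}. This proves the first assertion.

By a theorem of Saab and Saab \cite{SS}, $C([0,1];E)$ contains a complemented copy of $\ell_1$ only if $E$ does. So under the additional hypothesis its dual does not contain $c_0$.
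\end{proof}

If $E$ does contain a complemented copy of $\ell_1$, then $\ell_\infty\subset E'$, and (A) fails for every ideal and every nonzero $F$. Thus, under either (A) or (B), the theorem does not extend to any further space $E$ for which the hypothesis can hold.

\begin{example}
\emph{Extendibility cannot be dropped.} Let $X$ be the Argyros-Haydon space \cite{AH}. It does not contain $c_0$, its dual is isomorphic to $\ell_1$, and every operator on it is a compact perturbation of a multiple of the identity. Hence $X$ is Asplund, $\Lc(X;X)$ is separable, and every operator $c_0\to X$ is approximable. So the ideal $\Lc$ satisfies (A) and (B) with $E=F=X$. But the identity of $X$ is not approximable.
\end{example}

\begin{example}
\emph{The condition $\lambda(\U,F)<\infty$ cannot be dropped.} Pisier \cite{Pis} constructed a separable infinite dimensional space $F$ on which every approximable operator is nuclear. The nuclear and uniform norms of these operators are then equivalent. Let $\U(E;Y)$ consist of the operators
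\[
\sum_kS_kT_k,\qquad T_k\in\E(E;F),\quad S_k\in\Lc(F;Y),\quad\sum_k\|S_k\|\,\|T_k\|_\E<\infty,
\]
normed by the infimum of the last sum. This is an extendible ideal, and $\U(E;F)\overset1=\E(E;F)$. By Theorem \ref{ext}, both (A) and (B) hold for $E=c_0$.

If $U:Y\to F$ is approximable, then each $US_k$ is nuclear, with nuclear norm at most a constant times $\|U\|\|S_k\|$. So every member of $\U^{min}(c_0;F)$ is nuclear. By the Dvoretzky-Rogers theorem, there is a series $\sum_ky_k$ in $F$ that converges unconditionally but not absolutely. The operator $e_k\mapsto y_k$ extends to $\ell_\infty$, so it lies in $\U(c_0;F)$, and it is not nuclear.
\end{example}

\begin{example}\label{exArens}
\emph{An extendible ideal with the $F$-RNp need not be $F$-Arens stable.} Let $\U$ be the ideal of operators that factor through $\ell_\infty=\ell_\infty(\N)$, with the factorization norm. It is extendible. Let $\mu$ be the uniform product measure on $\Omega=\{-1,1\}^{[0,1]}$, and let $F=L_2(\mu)$. Every operator $S:c_0\to F$ is compact, and $\|SP_m-SP_l\|_\U=\|SP_m-SP_l\|$ for the basis projections $P_m$. Hence (B) holds. Also $\lambda(\U,F)=1$, so $\U$ has the $F$-RNp by Corollary \ref{lewis}.

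The compact space $\Omega$ is separable, so $C(\Omega)$ embeds into $\ell_\infty$. The inclusion $T:C(\Omega)\to F$ is $2$-summing, so it extends to $\ell_\infty$ and belongs to $\U$. Suppose that $T''\in\U$. The restriction of $T''$ to the canonical copy of $L_\infty(\mu)$ in $C(\Omega)''$ is injective. Hence some sequence of functionals $\nu_k$ separates the points of $L_\infty(\mu)$.

By the Yosida-Hewitt theorem \cite{YH}, $\nu_k=g_k\mu+\sigma_k$, where $g_k\in L_1(\mu)$ and $\sigma_k$ is concentrated on a set of $\mu$-measure less than $2^{-k-1}$. The complement $H$ of the union of these sets has positive measure. Up to null sets, $H$ and the $g_k$ depend on countably many coordinates. If $r$ is any other coordinate function, then $r\chi_H\ne0$ is annihilated by every $\nu_k$. This contradiction shows that $T''\notin\U$.
\end{example}

\section{Coincidence for ideals of polynomials}\label{poly}

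Let $\Q$ be a Banach ideal of $n$-homogeneous vector-valued polynomials \cite[Section 7]{Flo}. Thus $\|S\circ p\circ R\|_\Q\le\|S\|\|p\|_\Q\|R\|^n$, and $z\mapsto z^n$ has norm one. We define $\Q_0$, $\Q^{min}$, extendibility and $\lambda(\Q,F)$ as in Section \ref{prelim}. Lemma \ref{lambda} holds with the same proof. The symmetric $n$-linear map associated to $p$ is denoted by $\check p$.

Polarization alone would cost a constant in the estimate of the minimal norm. The averaging step in the next proof avoids this loss.

\begin{theorem}\label{mainpoly}
Let $\Q$ be an extendible ideal of $n$-homogeneous polynomials, let $E$ be an Asplund space and let $F$ be a Banach space. Suppose that at least one of the following conditions holds.
\begin{itemize}
\item[(A)] No isomorphic embedding $\ell_\infty\to\Q(^nE;F)$ maps $c_0$ into $\Q_0(^nE;F)$.
\item[(B)] $\Q(^nc_0;F)=\Q_0(^nc_0;F)$.
\end{itemize}
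Then $\Q(^nE;F)=\Q_0(^nE;F)$. If $\lambda(\Q,F)<\infty$, then $\Q(^nE;F)=\Q^{min}(^nE;F)$ and $\|\cdot\|_{\Q^{min}}\le\lambda(\Q,F)\|\cdot\|_\Q$ on this space.
\end{theorem}

\begin{proof}
Let $p\in\Q(^nE;F)$ and $\eta>0$, and write $K=K_E$ and $I=I_E$. Choose $h\in\Q(^n\ell_\infty(K);F)$ with $p=h\circ I$ and $\|h\|_\Q\le\|p\|_\Q+\eta$. For operators $u_i:E\to\ell_\infty(K)$, let $B(u_1,\dots,u_n)$ be the polynomial $x\mapsto\check h(u_1x,\dots,u_nx)$. By polarization,
\[
B(u_1,\dots,u_n)=\frac1{2^nn!}\sum_{\theta\in\{-1,1\}^n}\theta_1\cdots\theta_n\;h\circ(\theta_1u_1+\dots+\theta_nu_n).
\]
So $B$ is a bounded symmetric $n$-linear map with values in $\Q(^nE;F)$, and it sends tuples of elementary operators to polynomials of finite type. It is admissible, as the functionals $g\mapsto y'(g(x))$ show.

\emph{Step 1: $B$ has property $(*)$.} Under (A) this is Lemma \ref{caseA}. Assume (B). An $n$-linear map $T:X_1\times\dots\times X_n\to F$ may be regarded as an $n$-homogeneous polynomial $\widehat T$ on $X_1\oplus_\infty\dots\oplus_\infty X_n$. Let $\B$ be the class of those $T$ with $\widehat T\in\Q$, and set $\|T\|_\B=c^{-1}\|\widehat T\|_\Q$, where $c$ is the $\Q$-norm of $z_1\cdots z_n$ on $\ell_\infty^n$. Then $\B$ is an ideal of $n$-linear operators. By polarization, $\check h\in\B$.

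The formula
\[
(\Pi g)(x_1,\dots,x_n)=2^{-n}\sum_{\theta\in\{-1,1\}^n}\theta_1\cdots\theta_n\,g(\theta_1x_1,\dots,\theta_nx_n)
\]
defines a contractive projection of $\Q(^n(X_1\oplus_\infty\dots\oplus_\infty X_n);F)$ onto the polynomials of the form $\widehat T$. It takes polynomials of finite type to multilinear maps of finite type. Since $c_0\oplus_\infty\dots\oplus_\infty c_0$ is isometric to $c_0$, condition (B) gives $\B(^nc_0;F)=\B_0(^nc_0;F)$.

By Lemma \ref{caseB}, the map $(u_1,\dots,u_n)\mapsto\check h\circ(u_1,\dots,u_n)$ has property $(*)$ in $\B(^nE;F)$. Restriction to the diagonal is a bounded operator $\B(^nE;F)\to\Q(^nE;F)$. Hence $B$ has property $(*)$.

\emph{Step 2: averaging.} Fix $N\ge n$. Given elementary operators $w_j$ and a set $J$ of at most $n$ indices, let $\beta(J)$ be the value of $B$ at the $w_j$, $j\in J$, together with $n-|J|$ copies of $I$. In particular $\beta(\emptyset)=p$. By $(*)$, we can choose $w_1,\dots,w_N$ successively from the net $(v_d)$ so that
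\[
\|\beta(J\cup\{j\})-\beta(J)\|_\Q\le\frac\eta{2n}\qquad\text{whenever }J\subset\{1,\dots,j-1\}\text{ and }|J|<n.
\]
Adding the elements of $J$ in increasing order, we get $\|\beta(J)-p\|_\Q\le\eta/2$ whenever $|J|=n$.

Put $w=\frac1N\sum_jw_j$. Then $h\circ w=N^{-n}\sum B(w_{j_1},\dots,w_{j_n})$, and the proportion of terms with a repeated index is at most $n^2/N$. Therefore
\[
\|h\circ w-p\|_\Q\le\frac\eta2+\frac{2n^2\|B\|}N\le\eta
\]
if $N$ is large enough. The operator $w$ is elementary. Indeed, if $w_j=b_ja_j$, then $w=ba$ with $ax=(a_jx)_j$ and $b((\xi_j)_j)=\frac1N\sum_jb_j\xi_j$. So $g=h\circ b$ is a polynomial on some $\ell_\infty^m$ such that
\[
\|g\|_\Q\le\|p\|_\Q+\eta,\qquad\|p-g\circ a\|_\Q\le\eta.
\]

\emph{Step 3: conclusion.} The last two inequalities are the analogue of \eqref{step}. Iterating them as in the proof of Theorem \ref{main}, we obtain $p=\sum_kg_k\circ a_k$, with contractions $a_k:E\to\ell_\infty^{m_k}$ and $\sum_k\|g_k\|_\Q\le\|p\|_\Q+\eps$. Each term is of finite type and has $\Q^{min}$-norm at most $\lambda(\Q,F)\|g_k\|_\Q$. This proves the theorem.
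\end{proof}

The first part of the next corollary removes Aron-Berner stability from \cite[Theorem 4.3]{GV}. The second part applies in particular to scalar-valued polynomials, and gives a criterion that does not require the symmetric Radon-Nikod\'ym property of \cite{CG}.

\begin{corollary}
Let $\Q$ be an extendible ideal of $n$-homogeneous polynomials.
\begin{enumerate}
\item The equality $\Q(^nE;F)\overset1=\Q^{min}(^nE;F)$ holds for every Asplund space $E$ if and only if it holds for $E=c_0$.
\item Suppose that $E'$ and $F$ are separable and that $F$ has the metric approximation property. Then $\Q(^nE;F)\overset1=\Q^{min}(^nE;F)$ if and only if $\Q(^nE;F)$ does not contain $\ell_\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
The sufficiency in both parts follows from Theorem \ref{mainpoly} and Lemma \ref{lambda}. For the necessity, $c_0$ is Asplund, and in (2) the space $\Q_0(^nE;F)$ is separable and contains $\Q^{min}(^nE;F)$.
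\end{proof}

We finish with the ideal $\p_e$ of extendible polynomials, which is defined in the same way as $\E$ and is also an extendible ideal.

\begin{corollary}
Let $E$ be an infinite dimensional Asplund space. Then $\p_e(^nE;F)\overset1=\p_e^{min}(^nE;F)$ if and only if $F$ does not contain $\ell_\infty$.
\end{corollary}

\begin{proof}
Suppose that $F$ does not contain $\ell_\infty$. As in Theorem \ref{ext}, $\lambda(\p_e,F)=1$. Every $p\in\p_e(^nc_0;F)$ extends to $\ell_\infty$, so $\check p\in\E(^nc_0;F)=\E_0(^nc_0;F)$. Restriction to the diagonal is a contraction $\E(^nc_0;F)\to\p_e(^nc_0;F)$ that preserves finite type. Hence (B) holds, and Theorem \ref{mainpoly} applies.

Suppose now that $\ell_\infty\subset F$. Take a noncompact operator $U:E\to\ell_\infty$, and choose $x_0\in E$ and $x'\in E'$ with $x'(x_0)=1$. The polynomial $p(x)=x'(x)^{n-1}Ux$ is extendible. It is not compact, since $p(x_0+x)=Ux_0+Ux$ for $x\in\ker x'$. So $p\notin\p_e^{min}(^nE;F)$.
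\end{proof}

\end{document}
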